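\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calD}{\mathcal D}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Convex subcomplexes, twin buildings and the centre conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tits' centre conjecture, now a theorem, says that a group preserving a convex subcomplex of a thick spherical building fixes a point of it, unless the subcomplex is completely reducible. We decide the corresponding question for the twin buildings of symmetrizable split Kac--Moody groups with infinite irreducible Weyl group. In affine type there is always a centre at infinity, and this holds for all thick twin buildings. In every other type, and over every field, there is a counterexample whose stabilizer fixes no point, no point at infinity and no proper residue. For groups with bounded orbits the centre theorem holds in all types.
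\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite and $W$ infinite, and let $\Delta=(\Delta_+,\Delta_-)$ be a thick twin building of type $(W,S)$. Write $X_+$ and $X_-$ for the $\mathrm{CAT}(0)$ realizations of the two halves, and $\partial X_\pm$ for their visual boundaries. By a \emph{cell} we mean a spherical residue of either half. A \emph{convex subcomplex} is a set $C$ of cells that meets both halves and is closed under faces and projections, including projections from one half to the other. It is \emph{completely reducible} if every cell of $C$ has an opposite in $C$. We write $|C_\pm|\subset X_\pm$ for the realizations of its two parts.

For spherical buildings, complete reducibility was introduced by Serre \cite{Ser05}. Tits conjectured that the stabilizer of a convex subcomplex which is not completely reducible fixes a point of the subcomplex. For thick spherical buildings this was proved by M\"uhlherr and Tits \cite{MT06}, Leeb and Ramos-Cuevas \cite{LR11}, and Ramos-Cuevas \cite{RC13}. It is the geometric form of the Borel--Tits theorem that the normalizer of a nontrivial unipotent subgroup of a reductive group over an algebraically closed field lies in a proper parabolic subgroup.

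Twin buildings play the role of spherical buildings for Kac--Moody groups, and they also carry an opposition relation. Complete reducibility was carried over to Kac--Moody groups by Caprace \cite{Cap09} and to subcomplexes of twin buildings by Dawson \cite{Daw11}. One may therefore ask whether the centre theorem carries over as well. We have not seen this question posed as a formal conjecture, and we know of no earlier answer. Already for $\mathrm{SL}_2(k[t,t^{-1}])$ the centralizer of a root group fixes an end of each tree but no vertex, so centres at infinity must be allowed. In affine type this is enough.

\begin{thmx}\textup{(}Theorem~\ref{thm:affine}\textup{)}\label{thmA}
Suppose that $(W,S)$ is irreducible affine. Let $C$ be a convex subcomplex of $\Delta$ that is not completely reducible. Then every group of automorphisms of $\Delta$ preserving $C$ fixes a point of $\partial|C_+|$ and a point of $\partial|C_-|$.
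\end{thmx}

The closest earlier work is \cite{Daw11}, which compares complete reducibility in a Euclidean twin building with complete reducibility at infinity. Theorem~\ref{thmA} rests on a comparison of this kind, for the full visual boundary, and we give a direct proof of it.

Our main result is that outside affine type nothing of the sort survives, even if a centre is allowed to lie outside the subcomplex or to be a non-spherical residue.

\begin{thmx}\textup{(}Theorem~\ref{thm:counter}\textup{)}\label{thmB}
Let $\calG$ be a split Kac--Moody group over a field $k$, with symmetrizable Cartan matrix. Suppose that its Weyl group is irreducible and neither finite nor affine. Let $\alpha$ be a real root of maximal length, and let $C$ be the set of cells fixed by the root group $U_\alpha$. Then $C$ is a convex subcomplex that is not completely reducible. Its stabilizer in $\calG$ fixes no point of $X_\pm\cup\partial X_\pm$ and preserves no proper residue of $\Delta_\pm$. If $k$ is infinite, the same is true of every subgroup of finite index in the stabilizer.
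\end{thmx}

The proof applies to the centralizer of $U_\alpha$, so the Borel--Tits statement fails in the same strong sense. Together the two theorems give a classification. Say that $\calG$ has the \emph{centre property} if the stabilizer of each convex subcomplex that is not completely reducible fixes a point of $X_\ep\cup\partial X_\ep$, or preserves a proper residue of $\Delta_\ep$, for at least one sign $\ep$.

\begin{thmx}\textup{(}Theorems~\ref{thm:affine} and~\ref{thm:counter}\textup{)}\label{thmC}
A symmetrizable split Kac--Moody group with infinite irreducible Weyl group has the centre property if and only if its Weyl group is affine.
\end{thmx}

The condition is on the Weyl group, so the hyperbolic Cartan matrices of rank two fall on the positive side. The groups in Theorem~\ref{thmB} have unbounded orbits in both halves, and our last result shows that this is unavoidable.

\begin{thmx}\textup{(}Theorem~\ref{thm:bounded}\textup{)}\label{thmD}
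Let $\Delta$ be of arbitrary type, and let $G$ be a group of automorphisms with a bounded orbit in one half. If $G$ preserves a convex subcomplex $C$ that is not completely reducible, then $G$ fixes a cell of $C$ that has no opposite in $C$.
\end{thmx}

As in the spherical case, this gives a Clifford theorem (Corollary~\ref{cor:clifford}). All our results concern subcomplexes. We do not address the strong centre conjecture for arbitrary convex subsets of spherical buildings \cite{BL05,BMR12}.

\medskip
\noindent\textbf{Outline.}
Section~2 collects the facts about buildings that we use. Section~3 gives criteria for complete reducibility, by a descent on the codistance. Sections~4 and~5 deduce Theorems~\ref{thmD} and~\ref{thmA}. Section~6 proves Theorem~\ref{thmB} and is independent of Sections~4 and~5.

\section{Background}

Automorphisms of $\Delta$ preserve each half, but they need not preserve types.

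\subsection{Twin buildings}
We refer to \cite[Section~5.8]{AB08}. For cells $R,T$ in the same half we write $R\leq T$, and call $R$ a \emph{face} of $T$, if $T\subset R$ as sets of chambers. Thus chambers are the largest cells. We write $\rk R$ for the rank of the residue $R$. The cells $T>R$ are the nonempty simplices of a thick spherical building, which we also call $R$. For any two cells we write $RT$ for the projection of $T$ to $R$; it is a cell with $RT\geq R$.

A cell lies in a twin apartment $\Sigma$ if it contains a chamber of $\Sigma$. For such a cell $R$ and a twin root $\alpha$ of $\Sigma$, put $\sigma_\alpha(R)=\pm$ if $R\cap\Sigma\subset\pm\alpha$, and $\sigma_\alpha(R)=0$ otherwise. Let $Z(R)$ be the set of $\alpha$ with $\sigma_\alpha(R)=0$. Within one half of $\Sigma$, a cell is determined by its signs. We use the following standard facts.

\begin{enumerate}
\item[(T1)] Any two cells lie in a common twin apartment.
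\item[(T2)] If $R$ and $T$ lie in $\Sigma$, then so does $RT$. Its sign at $\alpha$ is $\sigma_\alpha(R)$ if this is nonzero, and $\sigma_\alpha(T)$ otherwise.
\item[(T3)] A cell $R$ of $\Sigma$ has exactly one opposite in $\Sigma$. It is the cell $-R$ of the other half whose signs are the negatives of those of $R$. Two cells $T,T'>R$ of $\Sigma$ are opposite in the building $R$ if and only if $\sigma_\alpha(T')=-\sigma_\alpha(T)$ for all $\alpha\in Z(R)$.
\item[(T4)] If $R$ and $T$ lie in different halves of $\Sigma$, then
\[
n(R,T)=\#\{\alpha\mid\sigma_\alpha(R)=\sigma_\alpha(T)=+\}
\]
is the least length of the codistance between a chamber of $R$ and a chamber of $T$. In particular, it is finite and independent of $\Sigma$.
\end{enumerate}

The cells of one half of $\Sigma$ may be identified with the facets in the interior of the Tits cone. This interior is convex, the walls are locally finite in it, and $\rk R$ is the codimension of the facet $R$.

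\subsection{Realizations}\label{subsec:davis}
Let $X_\ep$ be the Davis realization of $\Delta_\ep$; see \cite[Chapter~12]{AB08} and \cite{Dav08}. It is a complete $\mathrm{CAT}(0)$ space on which automorphisms act by isometries, and it is a union of compact chambers. In irreducible affine type we give it the metric of a Euclidean building. The chambers containing a point $x$ form a cell $\supp(x)$. Apartments are convex, and so is the union of the chambers of any residue. In an apartment, a root is realized as a closed convex half-space, and its wall is the fixed set of the corresponding reflection.

A wall is perpendicular to every edge of a Coxeter cell that it crosses. It therefore has a neighbourhood in the apartment which is its metric product with an interval. This gives the following.
\begin{enumerate}
\item[(D)] A geodesic segment in an apartment that has two distinct points on a wall is contained in that wall.
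\end{enumerate}

\subsection{Spherical buildings}
A subcomplex of a spherical building is convex if it contains the geodesic between any two of its points at distance less than $\pi$. Subcomplexes closed under projections are convex. A convex subcomplex is completely reducible if each of its simplices has an opposite in it. The empty subcomplex is completely reducible.

\begin{thm}[\cite{MT06,LR11,RC13}]\label{thm:spherical}
Let $Z$ be a convex subcomplex of a thick spherical building. If $Z$ is not completely reducible, then the group of all automorphisms of the building preserving $Z$ fixes a point of $Z$.
\end{thm}

\begin{lem}\label{lem:spheres}
Let $Z$ be a convex subcomplex of dimension $d\geq0$ in a spherical building.
\begin{enumerate}
\item If $Z$ is completely reducible, then it contains a round $d$-sphere lying in an apartment \cite[Section~2.2]{Ser05}.
\item If $Z$ contains an isometrically embedded round $d$-sphere, then every point of $Z$ has an antipode in that sphere \cite[Lemma~3.1]{BL05}.
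\end{enumerate}
\end{lem}

\section{Convex subcomplexes and opposition}

In this section we show that one opposite pair of maximal cells forces complete reducibility, and we compare complete reducibility with that of links.

\subsection{Convex subcomplexes}

\begin{dfn}
A set of cells $C=C_+\sqcup C_-$, with $C_\ep$ in $\Delta_\ep$, is a \emph{convex subcomplex} if both parts are nonempty, $C$ contains the faces of its cells, and $RT\in C$ for all $R,T\in C$. We put
\[
|C_\ep|=\{x\in X_\ep\mid\supp(x)\in C\},\qquad
C_R=\{T\in C\mid T>R\}\quad(R\in C).
\]
\end{dfn}

The \emph{link} $C_R$ is closed under projections, so it is a convex subcomplex of the spherical building $R$. If a type-preserving group $H$ fixes a cell in each half, then the set $\Delta^H$ of fixed cells is a convex subcomplex.

\begin{lem}\label{lem:convex}
The set $|C_\ep|$ is closed and convex in $X_\ep$.
\end{lem}

\begin{proof}
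Every point $x$ has a neighbourhood on which all supports have $\supp(x)$ as a face. Hence $|C_\ep|$ is closed. Let $x,y\in|C_\ep|$, and choose an apartment containing them. Suppose that $z\in[x,y)$ lies in $|C_\ep|$. By (D) and (T2), the points of $[z,y]$ just beyond $z$ have support $\supp(z)\supp(y)$, which belongs to $C$. Since $|C_\ep|$ is closed, it contains $[x,y]$.
\end{proof}

\begin{lem}\label{lem:rank}
Let $R$ be a maximal cell of $C$, and let $T\in C$. Then $Z(R)\subset Z(T)$ in every twin apartment containing both cells. In particular, $\rk R\leq\rk T$.
\end{lem}

\begin{proof}
Maximality gives $RT=R$. Now apply (T2).
\end{proof}

\subsection{Descent on the codistance}

\begin{lem}\label{lem:descent}
Let $Y\subset C_\ep$ be nonempty and closed under faces. Suppose that for every $R\in Y$, each simplex of $C_R$ is opposite in the building $R$ to a cell of $Y$. Then every cell of $C_{-\ep}$ has an opposite in $Y$.
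\end{lem}

\begin{proof}
Fix $T\in C_{-\ep}$, and choose $R\in Y$ with $n(R,T)$ minimal. The cell $RT$ belongs to $C$. If $RT=R$, put $P=R$. Otherwise let $P\in Y$ be opposite to $RT$ in the building $R$. A twin apartment containing $P$ and $T$ also contains $R$ and $RT$, and (T2) and (T3) give
\[
P=R(-T)
\]
in that twin apartment. Consequently $n(P,T)=n(R,T)$ and $Z(P)\subset Z(T)$.

Suppose that $n(P,T)>0$. In the Tits cone choose points $x\in P$ and $y\in-T$. Some root is positive at $x$ and negative at $y$. Thus $[x,y]$ leaves the closure of $P$ at a point $z\neq y$, and there is a root $\alpha$ with
\[
\alpha(x)>0,\qquad\alpha(z)=0,\qquad\alpha(y)<0.
\]
The point $z$ is interior to the Tits cone, so its facet is a cell $R'\leq P$. Then $R'\in Y$. Every root counted by $n(R',T)$ is counted by $n(P,T)$, while $\alpha$ is counted only by the latter. This contradicts the choice of $R$.

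Hence $n(P,T)=0$. Together with $Z(P)\subset Z(T)$, this says that $-T$ is a face of $P$. So $-T\in Y$.
\end{proof}

\begin{prop}\label{prop:onepair}
If some maximal cell of $C$ has an opposite in $C$, then $C$ is completely reducible.
\end{prop}

\begin{proof}
Let $R$ be such a cell, and let $\Sigma$ contain $R$ and an opposite $-R\in C$. Let $Y=Y_+\sqcup Y_-$ be the set of cells $T$ of $\Sigma$ with $Z(T)\supset Z(R)$. Call $T\in Y$ \emph{full} if $Z(T)=Z(R)$. In the Tits cone, the cells of $Y_\ep$ are those contained in a certain linear subspace $L$, and the full cells are those open in $L$.

We claim that $Y\subset C$. Suppose that two distinct full cells $R_0,R_1$ have a common face $P$ of codimension one in $L$. Then (T2) gives
\[
R_1=P(-R_0),\qquad -R_1=(-P)R_0.
\]
So $\pm R_0\in C$ implies $\pm R_1\in C$. A generic segment in $L$ joins $R$ to any other full cell of its half through a finite sequence of such steps. Thus all full cells of both halves belong to $C$. Every $T\in Y$ is a face of the full cell $TR$, and the claim follows.

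Let $P\in Y$. By Lemma~\ref{lem:rank}, the link $C_P$ has dimension at most $\rk P-\rk R-1$. If $P$ is full, the link is empty. Otherwise the cells $T>P$ of $Y$ form a round sphere of exactly that dimension in $C_P$. By Lemma~\ref{lem:spheres}(2), both $Y_+$ and $Y_-$ satisfy the hypothesis of Lemma~\ref{lem:descent}. Every cell of $C$ therefore has an opposite in $Y$.
\end{proof}

\begin{prop}\label{prop:link}
Suppose that $R\in C$ has an opposite in $C$ and that $C_R$ is completely reducible. Then $C$ is completely reducible.
\end{prop}

\begin{proof}
If $C_R$ is empty, apply Proposition~\ref{prop:onepair}. Otherwise let $T$ be a maximal cell of $C_R$, and let $T_1\in C_R$ be opposite to $T$ in the building $R$. Let $R'\in C$ be opposite to $R$, and put $T'=R'T_1\in C$.

In a twin apartment containing $R'$ and $T_1$ we have $Z(R)=Z(R')$, so (T2) gives $RT'=T_1$. Now take a twin apartment containing $T$ and $T'$. It contains $R$, $R'=-R$ and $T_1=RT'$. Outside $Z(R)$, the signs of $T$ and $T'$ are those of $R$ and $-R$. On $Z(R)$, the signs of $T'$ are those of $T_1$, which are the negatives of those of $T$. Hence $T'=-T$. Since $T$ is maximal in $C$, Proposition~\ref{prop:onepair} applies.
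\end{proof}

\section{Groups with bounded orbits}

\begin{thm}\label{thm:bounded}
Let $G$ be a group of automorphisms of $\Delta$ with a bounded orbit in $X_\ep$. Let $C$ be a $G$-invariant convex subcomplex that is not completely reducible. Then $G$ fixes a cell of $C_\ep$ that has no opposite in $C$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:convex} and the Bruhat--Tits fixed point theorem, $G$ fixes a point of $|C_\ep|$. Its support is a fixed cell. Let $R$ be maximal among the $G$-fixed cells of $C_\ep$, and suppose that $R$ has an opposite in $C$. By Proposition~\ref{prop:link}, the link $C_R$ is not completely reducible. The group $G$ acts on the thick spherical building $R$ and preserves $C_R$. Theorem~\ref{thm:spherical} gives a fixed point of $C_R$. The simplex carrying it is a $G$-fixed cell $T>R$ of $C$, contrary to the choice of $R$.
\end{proof}

Call a type-preserving group $H$ of automorphisms \emph{completely reducible} if it fixes a cell in each half and $\Delta^H$ is completely reducible. The following deduction is the one used by Serre in the spherical case \cite{Ser05}.

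\begin{cor}\label{cor:clifford}
A normal subgroup $N$ of a completely reducible group $H$ is completely reducible.
\end{cor}

\begin{proof}
The convex subcomplex $\Delta^N$ is $H$-invariant. Each of its $H$-fixed cells has an opposite in $\Delta^H\subset\Delta^N$. Apply Theorem~\ref{thm:bounded}.
\end{proof}

\section{The centre theorem in affine type}

In this section $(W,S)$ is irreducible affine. We equip the Euclidean building $X_\ep$ with its complete system of apartments. Then $\partial X_\ep$ is a thick spherical building whose apartments are the boundaries of apartments. Every geodesic ray and every flat of $X_\ep$ lies in an apartment; see \cite[Chapter~11]{AB08}. We identify cells with the open simplices of $X_\ep$.

\begin{lem}\label{lem:boundary}
The boundary $\partial|C_\ep|$ is a convex subcomplex of $\partial X_\ep$.
\end{lem}

\begin{proof}
It is convex because it is the boundary of a closed convex set. Let $\xi$ be the endpoint of a ray in $|C_\ep|$, and let $A$ be an apartment containing that ray. The convex subcomplex $|C_\ep|\cap A$ of $A$ is an intersection of half-apartments. The boundary of each of these is a subcomplex of $\partial A$ containing $\xi$. So the closed simplex carrying $\xi$ lies in the boundary of their intersection.
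\end{proof}

\begin{prop}\label{prop:infinity}
If $C$ is not completely reducible, then neither is $\partial|C_\ep|$.
\end{prop}

\begin{proof}
Put $Z=\partial|C_\ep|$ and $m=\dim|C_\ep|$. We first show that $m\geq1$ and $\dim Z\geq m-1$.

Choose maximal cells $R\in C_\ep$ and $T\in C_{-\ep}$, and a twin apartment containing them. By Lemma~\ref{lem:rank}, the cells $R$ and $-T$ span the same affine subspace $L$, of dimension $m$. They are distinct by Proposition~\ref{prop:onepair}, so $m\geq1$. For $x\in R$ and $y\in-T$, consider the ray
\[
x+t(x-y)\qquad(t\geq0).
\]
Let $z$ be a point of this ray. A root vanishing at $z$ takes, just beyond $z$, the negative of its sign at $y$. This is its sign on $T$. The points just beyond $z$ therefore have support $\supp(z)\,T$. Since $|C_\ep|$ is closed and contains $x$, it contains the whole ray. The vectors $x-y$ fill a nonempty open subset of the direction space of $L$. Hence $\dim Z\geq m-1$.

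Now suppose that $Z$ is completely reducible. By Lemma~\ref{lem:spheres}(1), there is a flat $F'\subset X_\ep$ with $\partial F'\subset Z$ and $\dim F'\geq m$. The distance to $|C_\ep|$ is convex and bounded along every ray in $F'$. It is thus nonincreasing along every such ray, and so it is constant on $F'$. By the sandwich lemma \cite[II.2.12]{BH99}, the nearest-point projection maps $F'$ isometrically onto a flat $F\subset|C_\ep|$.

It follows that $\dim F=m$. The flat $F$ is an affine subspace of an apartment, contained in its $m$-skeleton. Hence $F$ is the union of a set $Y\subset C_\ep$ of cells, closed under faces. For $P\in Y$, the link $C_P$ has dimension at most $m-\dim P-1$. If it is nonempty, then $F$ determines a round sphere of that dimension in it. By Lemmas~\ref{lem:spheres}(2) and~\ref{lem:descent}, the maximal cell $T$ has an opposite in $Y$. Then $C$ is completely reducible by Proposition~\ref{prop:onepair}, a contradiction.
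\end{proof}

\begin{thm}\label{thm:affine}
Let $G$ be a group of automorphisms of a thick twin building of irreducible affine type. If $G$ preserves a convex subcomplex $C$ that is not completely reducible, then $G$ fixes a point of $\partial|C_\ep|$ for each sign $\ep$.
\end{thm}

\begin{proof}
The group $G$ acts on the spherical building $\partial X_\ep$ and preserves $\partial|C_\ep|$. Combine Lemma~\ref{lem:boundary}, Proposition~\ref{prop:infinity} and Theorem~\ref{thm:spherical}.
\end{proof}

\section{Counterexamples in all other types}

From now on $(W,S)$ is irreducible and neither finite nor affine. We shall find, inside any given root, finitely many roots whose root groups admit no centre. If the given root is long, these groups all commute with its root group. Disjoint half-spaces and commuting nested root groups were used in a similar way by Caprace and R\'emy \cite{CR09} to prove that Kac--Moody lattices are simple.

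\subsection{Roots in the Davis complex}
Let $A$ be the Davis complex of $W$, and put $\overline A=A\cup\partial A$. We regard roots as closed half-spaces of $A$, and write $\overline\delta$ for the closure of a root $\delta$ in $\overline A$. The group $W$ contains two independent rank-one isometries of $A$ \cite[Corollary~4.7]{CF10}. Fix one of them, $w$, with attracting and repelling points $w^+,w^-\in\partial A$. We use three known facts.

\begin{enumerate}
\item[(R1)] The boundary $\partial A$ is infinite, and every $W$-orbit in it is dense. This is \cite[Theorem~1.1]{Ham09}, since the limit set of the cocompact group $W$ is all of $\partial A$.
\item[(R2)] For any neighbourhoods $V^\pm$ of $w^\pm$ in $\overline A$, one has $w^n(\overline A\setminus V^-)\subset V^+$ for large $n$ \cite[Lemma~III.3.3]{Bal95}.
\item[(R3)] There are neighbourhoods $O^\pm$ of $w^\pm$ in $\overline A$ and a compact set $K\subset A$ such that every geodesic from a point of $O^-$ to a point of $O^+$ meets $K$ \cite[Lemma~III.3.1]{Bal95}.
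\end{enumerate}

\begin{lem}\label{lem:small}
Let $\delta$ be a root. Then $\overline\delta$ does not contain $\partial A$. Moreover, every open subset of $\overline A$ that meets $\partial A$ contains a $W$-translate of $\delta$.
\end{lem}

\begin{proof}
Suppose that $\overline\delta\supset\partial A$. Then the closures of $g\delta$ and $-g\delta$ contain $\partial A$ for all $g\in W$. A ray issuing from the wall of $g\delta$ lies in both of these closed convex sets, hence in the wall. Thus this wall meets $O^+$ and $O^-$, and it meets $K$ by (R3). Only finitely many walls meet $K$. So the reflection $s_\delta$ has finitely many conjugates, and they generate a finite normal subgroup. An infinite irreducible Coxeter group has no nontrivial finite normal subgroup. This proves the first assertion.

Let $O$ be open and meet $\partial A$. By (R1) and the first assertion, there are $g,h\in W$ with $hw^+\in O$ and $w^-\notin g\overline\delta$. By (R2), $hw^ng\delta\subset O$ for large $n$.
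\end{proof}

For a compact set $K\subset A$, let $\calD(K)$ be the finite set of roots whose wall meets some chamber that meets $K$.

\begin{dfn}
A finite set $\calF$ of roots is \emph{spread} if there is a compact set $K\subset A$ with the following property. Every convex subset of $A$ that meets all members of $\calF$ also meets $K$, and is contained in no member of $\calD(K)$.
\end{dfn}

Any $W$-translate of a spread set is spread.

\begin{lem}\label{lem:spread}
For every root $\alpha$ there is a spread set of roots, each of which is properly contained in $\alpha$.
\end{lem}

\begin{proof}
Take $K$ and $O^\pm$ from (R3). For each $\delta\in\calD(K)$, choose $\eta_\delta\in\partial A\setminus\overline\delta$ by Lemma~\ref{lem:small}. Choose $\xi\in\partial A$ different from $w^\pm$ and from all $\eta_\delta$. There is an open neighbourhood $O$ of $\xi$ whose closure avoids these finitely many points. By Lemma~\ref{lem:small}, we can choose roots
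\[
\beta_\pm\subset O^\pm\setminus\overline O,\qquad
\beta_\delta\subset\overline A\setminus(\overline\delta\cup\overline O)\quad(\delta\in\calD(K)).
\]
A convex set meeting $\beta_+$ and $\beta_-$ meets $K$. A set meeting $\beta_\delta$ is not contained in $\delta$. So these roots form a spread set $\calF_0$.

By Lemma~\ref{lem:small} again, $O$ contains $g(-\alpha)$ for some $g\in W$. The members of $g^{-1}\calF_0$ are disjoint from $-\alpha$, so they are properly contained in $\alpha$.
\end{proof}

\subsection{Convex functions invariant under root elements}
Let $\calG$ be a split Kac--Moody group over $k$ with Weyl group $W$, in the sense of \cite{Tit87}, and let $\Delta$ be its twin building; see \cite[Chapter~8]{AB08}. Fix a sign $\ep$. We identify the half $\Sigma_\ep$ of the standard twin apartment with $A$, in such a way that opposite chambers of $\Sigma_+$ and $\Sigma_-$ correspond to the same chamber of $A$. Then the root group $U_{\ep\beta}$ fixes the half-space $\beta\subset A\subset X_\ep$ pointwise.

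\begin{lem}\label{lem:midpoint}
Let $1\neq u\in U_{\ep\beta}$ and $x\in-\beta$. Then the midpoint of $[x,ux]$ lies on the wall of $\beta$ in $A$.
\end{lem}

\begin{proof}
There are $u',u''\in U_{-\ep\beta}$ such that $u'uu''$ acts on $A$ as $s_\beta$. Both $u'$ and $u''$ fix $-\beta$ pointwise. Hence $u'$ maps $[x,ux]$ onto $[x,s_\beta x]$. The midpoint of the latter segment lies on the wall of $\beta$, and it is fixed by $u'$.
\end{proof}

\begin{prop}\label{prop:nocentre}
Let $\calF$ be a spread set. Choose $1\neq u_\beta\in U_{\ep\beta}$ for each $\beta\in\calF$, and let $H$ be the group generated by these elements. Then $H$ fixes no point of $X_\ep\cup\partial X_\ep$ and preserves no proper residue of $\Delta_\ep$.
\end{prop}

\begin{proof}
Let $K$ be a compact set as in the definition of a spread set. Consider any continuous convex $H$-invariant function $f$ on $X_\ep$. If $x\in-\beta$ with $\beta\in\calF$, then the midpoint $p$ of $[x,u_\beta x]$ satisfies
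\[
f(p)\leq\tfrac12\bigl(f(x)+f(u_\beta x)\bigr)=f(x),
\]
and $p\in\beta$ by Lemma~\ref{lem:midpoint}. Thus every nonempty sublevel set of $f|_A$ meets all members of $\calF$, and hence meets $K$. Since $K$ is compact, $f|_A$ attains its infimum. The set $Y$ of its minimum points is itself a sublevel set. Therefore
\begin{equation}\label{eq:minset}
Y\cap K\neq\varnothing,\qquad Y\not\subset\delta\quad\text{for all }\delta\in\calD(K).
\end{equation}

A wall containing $Y$ would meet $K$, and so would bound a member of $\calD(K)$. Hence no wall contains $Y$. Choose $x\in Y$ lying on as few walls as possible. If $x$ lay on a wall $M$, we could move $x$ slightly towards a point of $Y\setminus M$. By (D), this would give a point of $Y$ on fewer walls. So $x$ lies on no wall. Its support is then a single chamber, and $A$ is a neighbourhood of $x$ in $X_\ep$. A local minimum of a convex function is global. We conclude that
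\begin{equation}\label{eq:global}
f\text{ attains its infimum over }X_\ep\text{ at a point of }Y\text{ lying on no wall.}
\end{equation}

Suppose that $H$ fixes $\xi\in\partial X_\ep$. Each $u_\beta$ changes a Busemann function of $\xi$ by a constant, and this constant is zero because $u_\beta$ has a fixed point. So the Busemann function is $H$-invariant. It is convex and unbounded below, contrary to \eqref{eq:global}.

Suppose next that $H$ preserves a residue $R$ of type $J\neq S$. Let $X_R$ be the union of its chambers, and take $f=d(\,\cdot\,,X_R)$. By \eqref{eq:global}, we have $Y=X_R\cap A$, and $R$ contains a chamber $c_0$ of $\Sigma_\ep$. For $y\in Y$, the projection of $c_0$ to $\supp(y)$ lies in both $R$ and $\Sigma_\ep$. Thus $Y$ is the union of the chambers of $R\cap\Sigma_\ep$. By \eqref{eq:minset}, one of these chambers, say $c$, meets $K$. Choose $s\in S\setminus J$, and let $\delta$ be the root that contains $c$ and is bounded by the $s$-panel of $c$. Then $\delta\in\calD(K)$ and $Y\subset\delta$, contrary to \eqref{eq:minset}.

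Finally, the support of a fixed point in $X_\ep$ would be an invariant proper residue.
\end{proof}

\subsection{The fixed subcomplex of a long root group}
Assume now that the Cartan matrix is symmetrizable, and let $(\ ,\ )$ be an invariant form that is positive on the simple roots. Real roots have only finitely many lengths. Fix a real root $\alpha$ of maximal length.

\begin{lem}\label{lem:commute}
If the half-space $\beta$ is properly contained in $\alpha$, then $U_\beta$ and $U_{-s_\alpha\beta}$ commute with $U_\alpha$.
\end{lem}

\begin{proof}
Choose a point $x$ of the Tits cone, on no wall, with $\beta(x)>0$. Then $\alpha(x)>0$. So $\alpha(s_\alpha x)<0$, which forces
\[
0>\beta(s_\alpha x)=\beta(x)-\langle\beta,\alpha^\vee\rangle\,\alpha(x).
\]
Hence $(\alpha,\beta)>0$. The root $\beta'=-s_\alpha\beta$ properly contains $\alpha$, and $(\alpha,\beta')=(\alpha,\beta)>0$.

Let $\gamma$ be $\beta$ or $\beta'$. The pair $\{\alpha,\gamma\}$ is nested, hence prenilpotent. By the commutation relations of \cite{Tit87}, the group $[U_\alpha,U_\gamma]$ lies in the group generated by the root groups of the real roots $i\alpha+j\gamma$ with integers $i,j\geq1$. These vectors are strictly longer than $\alpha$, so none of them is a real root.
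\end{proof}

\begin{thm}\label{thm:counter}
The set $C=\Delta^{U_\alpha}$ is a convex subcomplex that is not completely reducible. The centralizer of $U_\alpha$ in $\calG$ preserves $C$. It fixes no point of $X_\pm\cup\partial X_\pm$ and preserves no proper residue of $\Delta_\pm$. If $k$ is infinite, the same holds for each of its subgroups of finite index.
\end{thm}

\begin{proof}
The group $U_\alpha$ preserves types and fixes the chambers of the twin root $\alpha$, which meets both halves. So $C$ is a convex subcomplex, and it is invariant under the centralizer. Let $c$ be a chamber of that twin root. Then $U_\alpha$ lies in the unipotent radical of the Borel subgroup fixing $c$. This radical acts simply transitively on the chambers opposite to $c$. Hence $c$ has no opposite in $C$.

By Lemma~\ref{lem:spread}, choose a spread set $\calF$ of roots properly contained in $\alpha$. By Lemma~\ref{lem:commute}, the centralizer contains the groups
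\[
U_\beta\quad(\beta\in\calF),\qquad U_{-\gamma}\quad(\gamma\in s_\alpha\calF).
\]
Apply Proposition~\ref{prop:nocentre} to $\calF$ with $\ep=+$, and to the spread set $s_\alpha\calF$ with $\ep=-$. This proves the assertion for the centralizer.

If $k$ is infinite, then all root groups are infinite. A subgroup of finite index in the centralizer then contains a nontrivial element of each displayed group, which is all that Proposition~\ref{prop:nocentre} requires.
\end{proof}

Theorem~\ref{thmB} follows, since the stabilizer of $C$ contains the centralizer of $U_\alpha$. Theorems~\ref{thmA} and~\ref{thmB} together give Theorem~\ref{thmC}.

\begin{rmk}
In spherical type, the centre of $\Delta^{U_\alpha}$ is the point in the direction of the coroot $\alpha^\vee$. In affine type that direction is a point at infinity. In the types treated in this section it lies outside the closures of the Tits cone and of its negative, and Theorem~\ref{thm:counter} shows that no point of the building or of its boundary can take its place. We do not know whether the centre theorem holds in all types if such directions are admitted as centres.
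\end{rmk}

\end{document}
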